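\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A point mass in a 1D inviscid gas with large data]{The free piston problem for the 1D isentropic Euler equations with large data: The long-time behavior of a point mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a point mass, or free piston, moving in a one-dimensional inviscid isentropic gas. For small data, its velocity $V(t)$ is known to be $O(t^{-3/2})$, with or without viscosity. We treat the inviscid problem without any smallness assumption. For every adiabatic exponent $\gamma>1$ and every bounded, compactly supported disturbance of the rest state, with vacuum allowed, global entropy solutions exist. For each of them, we prove that $\int_t^\infty|V|=O(t^{-1/2})$ and that the position satisfies $h(t)=h_\infty-2\kappa t^{-1/2}+o(t^{-1/2})$. Thus $V$ obeys the law $\kappa t^{-3/2}$ in the mean. The final position $h_\infty$ is explicit in the data, and $\kappa$ is explicit in the invariants of the two $N$-waves that leave the point mass. The main tool is a maximum principle for the Riemann invariants along characteristics which requires no bound on the total variation.
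\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A body set in motion in a compressible fluid slows down by radiating sound. In one space dimension, linear acoustics predicts that it stops exponentially fast. The true decay is only algebraic, because the outgoing waves dissipate energy and, in doing so, send a weak signal back to the body.

For a point mass in a viscous barotropic fluid, Koike~\cite{Koike21} proved that the velocity satisfies $V(t)=O(t^{-3/2})$. In~\cite{Koike20} he showed that this rate is attained exactly when the squared masses of the two outgoing diffusion waves differ. For an inviscid gas, the bound $O(t^{-3/2})$ goes back to Liu~\cite{Liu78}. All these results concern small solutions. The question whether smallness can be removed is raised at the end of~\cite[Section~2]{Koike20}, where it is noted that the restriction is present in the inviscid case as well.

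In this paper, we determine the long-time motion of the point mass in an inviscid isentropic gas for data of arbitrary size. The point mass travels a finite distance, and we find the exact leading term in its approach to the final position. This gives the $t^{-3/2}$ law for the velocity in the mean, together with a necessary and sufficient condition for its coefficient to be non-zero. We do not obtain a pointwise bound $O(t^{-3/2})$; see Remark~\ref{rem:limits}.

We first describe the model and the difficulty. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Solutions are constructed in Appendix~\ref{app}.

\subsection{Model equations}
Let $h(t)$ be the position of the point mass, $V=h'$ its velocity, and $\mu>0$ its mass. The gas has density $\rho\ge0$, velocity $u$, momentum $m=\rho u$, and pressure $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. It occupies the regions $\Omega_\pm=\{(x,t):t>0,\ \pm(x-h(t))>0\}$. The equations are
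\begin{equation}\label{eq:model}
\begin{cases}
\rho_t+m_x=0,\qquad m_t+\big(m^2/\rho+p(\rho)\big)_x=0 &\text{in }\Omega_+\cup\Omega_-,\\
\rho(u-V)=0&\text{at }x=h(t)\pm0,\\
\mu V'=p(\rho(h-0,t))-p(\rho(h+0,t)),\\
h(0)=0,\quad V(0)=V_0,\quad(\rho,u)(\cdot,0)=(\rho_0,u_0).
\end{cases}
\end{equation}
The second line allows a vacuum to open next to the point mass. Our only assumption on the data is
\begin{equation}\label{eq:data}
\rho_0,u_0\in L^\infty(\R),\qquad\rho_0\ge0,\qquad(\rho_0,u_0)=(1,0)\ \text{ for }|x|>R
\end{equation}
for some $R>0$. The units are chosen so that the gas at rest has density $1$ and sound speed $1$. Its pressure is $\bar p=1/\gamma$. We write $m_0=\rho_0u_0$, $U=(\rho,m)$ and $\bar U=(1,0)$.

\subsection{Long-time behavior of the point mass}
The classical decay theory of Glimm and Lax~\cite{GL70}, DiPerna~\cite{DiPerna75} and Liu~\cite{Liu77,Liu78} follows individual waves in a solution of bounded variation. For large data and general $\gamma$, no bound on the variation and no positive lower bound on the density are known. Solutions come from compensated compactness~\cite{DiPerna83,DCL89,LPT94,LPS96}, which Takeno~\cite{Takeno95} applied to the free piston problem. For large bounded solutions without a piston, there are qualitative convergence results by Chen and Frid~\cite{CF99}, decay in the form of attracting regions~\cite{Tsuge23,LST23}, and a dispersive estimate by Talamini~\cite{Talamini25}. We know of no earlier decay rate for the inviscid free piston with large data and general $\gamma$.

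The signal that drives the point mass is much weaker than the waves that produce it, so energy bounds alone do not detect it. We use the fact that it has a sign. The Riemann invariant carried toward the point mass can only move in one direction along its characteristics, and after a finite time it stays on one side of its equilibrium value. We prove this for merely bounded solutions in Lemma~\ref{lem:max}, and we use antiderivatives of conserved quantities to keep track of where the characteristics are. The same lemma gives sharp pointwise estimates of these antiderivatives. They determine the rate at which each outgoing wave loses energy, and hence the motion of the point mass.

Several ideas are borrowed. Entropies concentrated at an extreme value of a Riemann invariant go back to Lax~\cite{Lax71}, and we use the kinetic form of~\cite{LPT94}. Lemma~\ref{lem:max} replaces the generalized characteristics of~\cite{GL70,Dafermos77}; for a different replacement, see~\cite{AMT25}. Testing an entropy inequality against an antiderivative of the solution is a form of Tartar's div--curl argument~\cite{Tartar79}. It was used to obtain Hamilton--Jacobi comparison for Burgers' equation in~\cite{DOW04}. Lemma~\ref{lem:bdry} is a multiplier estimate of Morawetz type.

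\section{Main theorem}\label{sec:main}

\subsection{Entropy solutions}
Set
\[
\theta=\frac{\gamma-1}2,\qquad b=\frac{\gamma+1}4=\frac{1+\theta}2,\qquad a=\rho^\theta,\qquad\Sigma_K=\{0\le\rho\le K,\ |m|\le K\rho\}.
\]
We put $u=0$ where $\rho=0$. Let $\omega$ be the probability measure on $[-1,1]$ with density proportional to $(1-\sigma^2)^{(3-\gamma)/(2\gamma-2)}$. Its second and fourth moments are $\theta/\gamma$ and $3\theta^2/(\gamma(2\gamma-1))$. For $g\in C^2(\R)$, the weak entropy pair of~\cite{LPT94} is
\[
\eta_g=\rho\int g(u+a\sigma/\theta)\,d\omega(\sigma),\qquad q_g=\rho\int(u+a\sigma)\,g(u+a\sigma/\theta)\,d\omega(\sigma).
\]
If $g$ is convex, then $\eta_g$ is a convex function of $U$. The entropy flux through a wall which moves with the gas at velocity $V$ is
\[
J_g(\rho,V)=(q_g-V\eta_g)(\rho,\rho V)=\rho a\int\sigma\,g(V+a\sigma/\theta)\,d\omega(\sigma).
\]
For $g(\zeta)=1$, $\zeta$ and $\zeta^2/2$, it equals $0$, $p$ and $Vp$.

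\begin{dfn}\label{def:sol}
An \emph{entropy solution} of~\eqref{eq:model} consists of a measurable function $U$ with values in some $\Sigma_K$, a function $h\in C^{1,1}([0,\infty))$ with $h(0)=0$, $V(0)=V_0$ and $|V|\le K$, and measurable families $\nu_t^\pm$ of probability measures on $[0,K]$, with the following two properties. First,
\begin{equation}\label{eq:entropy}
\iint_{\Omega_\pm}(\eta_g\varphi_t+q_g\varphi_x)\,dxdt+\int_{\pm x>0}\eta_g(\rho_0,m_0)\varphi(x,0)\,dx\pm\int_0^\infty\langle\nu^\pm_t,J_g(\cdot,V)\rangle\varphi(h(t),t)\,dt\ge0
\end{equation}
for all convex $g\in C^2(\R)$ and all Lipschitz $\varphi\ge0$ with compact support in $\R\times[0,\infty)$. Second, $\mu V'=p_--p_+$, where $p_\pm(t)=\langle\nu_t^\pm,p\rangle$.
\end{dfn}

The choices $g=\pm1,\pm\zeta$ give the conservation laws. The measures $\nu_t^\pm$ describe the densities on the two faces of the point mass. If $U$ has strong traces, as it does when it has bounded variation, the usual entropy and boundary conditions give~\eqref{eq:entropy} with Dirac masses.

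\begin{prop}\label{prop:exist}
For all $\gamma>1$, $\mu>0$, $V_0\in\R$ and all data satisfying~\eqref{eq:data}, an entropy solution exists.
\end{prop}

\subsection{$N$-waves and the law of motion}
Define
\begin{gather*}
M_\pm=\int_\R(\rho_0-1\pm m_0)\,dx\pm\mu V_0,\\
h_\infty=\frac12\Big(\mu V_0+\int_\R m_0\,dx+\int_{-\infty}^0(\rho_0-1)\,dx-\int_0^\infty(\rho_0-1)\,dx\Big).
\end{gather*}
For a given solution, let
\begin{equation}\label{eq:beta}
\beta_+=\lim_{t\to\infty}\max_{x\ge h(t)}\int_x^\infty(\rho-1+m)\,dx',\qquad\beta_-=\lim_{t\to\infty}\max_{x\le h(t)}\int_{-\infty}^x(\rho-1-m)\,dx',
\end{equation}
and set
\[
\alpha_\pm=\beta_\pm-M_\pm,\qquad\Lambda_\pm=\alpha_\pm^{3/2}+\beta_\pm^{3/2}.
\]
The $N$-wave $N_\pm(x,t)$ equals $(\pm x-t)/(bt)$ for $-\sqrt{2b\alpha_\pm t}<\pm x-t<\sqrt{2b\beta_\pm t}$ and is zero elsewhere. So $\alpha_\pm$ and $\beta_\pm$ are the areas of its rear and front lobes. Statements about $U(\cdot,t)$ are understood for almost every $t$.

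\begin{thm}\label{thm:main}
Let $\gamma>1$ and $\mu>0$, assume~\eqref{eq:data}, and consider any entropy solution. Then the limits~\eqref{eq:beta} exist, $\alpha_\pm,\beta_\pm\ge0$, and the following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] The point mass satisfies $\int_t^\infty|V|\,d\tau=O(t^{-1/2})$, $V(t)=o(t^{-1/2})$, and
\begin{equation}\label{eq:law}
h(t)=h_\infty-2\kappa\,t^{-1/2}+o(t^{-1/2}),\qquad\kappa=\frac{\sqrt{\gamma+1}}{24}\,(\Lambda_+-\Lambda_-).
\end{equation}
\item[(ii)] The pressures on its two faces satisfy
\[
\int_t^\infty(p_\pm-\bar p)\,d\tau=-\frac{\sqrt{\gamma+1}}{12}\,(\Lambda_++\Lambda_-)\,t^{-1/2}+o(t^{-1/2}).
\]
\item[(iii)] With $\tilde U=\bar U+\frac12(N_++N_-,\,N_+-N_-)$, we have $\|(U-\tilde U)(\cdot,t)\|_{L^2}=o(t^{-1/4})$.
\end{enumerate}
Moreover, $\alpha_+>0$ and $\alpha_->0$, unless the gas and the point mass are exactly at rest from some time on.
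\end{thm}

The first corollary expresses~\eqref{eq:law} in terms of the velocity.

\begin{cor}\label{cor:V}
Under the assumptions of Theorem~\ref{thm:main}, for every $\chi\in C_c((0,\infty))$,
\[
\lim_{T\to\infty}\int_0^\infty\chi(\tau)\,T^{3/2}V(T\tau)\,d\tau=\kappa\int_0^\infty\chi(\tau)\,\tau^{-3/2}\,d\tau .
\]
For $A>0$ and $T\ge1$, the bound $|V(t)|\le At^{-3/2}$ holds on $[T,2T]$ outside a set of measure at most $CT/A$. The two-sided estimate $C^{-1}t^{-1/2}\le|h(t)-h_\infty|\le Ct^{-1/2}$ holds for large $t$ if and only if $\Lambda_+\ne\Lambda_-$. In that case $\limsup_{t\to\infty}t^{3/2}|V(t)|\ge|\kappa|>0$.
\end{cor}

The second corollary shows that $\kappa\neq0$ in the most classical situation.

\begin{cor}\label{cor:launch}
Let $\rho_0\equiv1$ and $u_0\equiv0$. There is $\delta_0=\delta_0(\gamma,\mu,K)>0$ such that, if $0<|V_0|\le\delta_0$, every entropy solution with bound $K$ has $h_\infty=\mu V_0/2$ and $\kappa V_0>0$.
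\end{cor}

\begin{rem}
The condition $\Lambda_+\ne\Lambda_-$ is the inviscid counterpart of the condition on the squared masses in~\cite{Koike20}. There the signal is generated by viscous dissipation in the diffusion waves. Here it is generated by the shocks of the $N$-waves. As far as we know, the value of $\kappa$ is new even for small data.
\end{rem}

\begin{rem}
The constant can be checked by a formal calculation, which the proof does not use. A weak right-going shock of strength $d$ in the outgoing Riemann invariant raises the other invariant by $b^2d^3/48$. The signal that reaches the point mass at time $t$ crossed the two shocks of $N_+$ at time $t/2$, when their strengths were $2\sqrt{\alpha_+/(bt)}$ and $2\sqrt{\beta_+/(bt)}$. Its size is therefore $\sqrt b\,\Lambda_+t^{-3/2}/6$. The velocity is half the difference of the signals from the two sides, which is $\kappa t^{-3/2}$.
\end{rem}

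\begin{rem}\label{rem:limits}
The asymptotic formula for $h$ is pointwise in time, but the one for $V$ holds only in the mean. A pointwise formula would require showing that the shocks do not dissipate in short bursts, and we leave this open. We make no claim of uniqueness. The numbers $\beta_\pm$ are determined by the solution and are not conserved quantities.
\end{rem}

\section{Proofs}\label{sec:proofs}
Fix an entropy solution. Constants may depend on it. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The reflection $(x,m,h)\mapsto(-x,-m,-h)$ preserves Definition~\ref{def:sol} and exchanges $\Omega_+$ and $\Omega_-$. We therefore argue in $\Omega_+$ and use the mirror images of the results freely.

\subsection{Energy and potentials}
Let
\[
\ell=\frac{a-1}\theta,\qquad w=u+\ell,\qquad z=u-\ell,\qquad\lambda_\pm=u\pm a,\qquad D_\pm=\partial_t+\lambda_\pm\partial_x,\qquad\xi=x-t.
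\]
The Riemann invariants $w,z$ vanish at $\bar U$. At vacuum, $w=-1/\theta$ and $z=1/\theta$. We also set $W=U-\bar U$ and
\[
r=m+(\rho-1),\qquad s=m-(\rho-1),\qquad Q=m^2/\rho+p-\bar p-(\rho-1).
\]
Then $r_t+(r+Q)_x=0$ and $s_t+(Q-s)_x=0$ in $\Omega_\pm$. The function $j(\rho)=\rho\ell+1-\rho$ has $j'=(1+\theta)\ell$, so
\begin{equation}\label{eq:rs}
r=\rho w-j(\rho),\qquad s=\rho z+j(\rho),\qquad j(\rho)\asymp(\rho-1)^2 .
\end{equation}
Up to conserved quantities and constants, the pair for $g=\zeta^2/2$ is the relative energy
\[
\eta=\frac{m^2}{2\rho}+P(\rho),\qquad P=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)},\qquad q=u(\eta+p-\bar p).
\]
On $\Sigma_K$ we have $Q\asymp\eta\asymp|W|^2$, $|q|\lesssim\eta$, and
\begin{equation}\label{eq:taylor}
Q=\tfrac b2r^2+O(|W||s|+|W|^3),\qquad\eta=\tfrac14(r^2+s^2)+O(|W|^3),\qquad q-\eta=O(s^2+|W|^3).
\end{equation}

Let $\T$ consist of $0$ and the Lebesgue points of $t\mapsto U(\cdot,t)\in L^1_{\rm loc}$. Inequality~\eqref{eq:entropy} may be applied between any two times in $\T$. For the energy it reads
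\begin{equation}\label{eq:energy}
\Big[\int_h^\infty\eta\varphi\,dx\Big]_{t_0}^{t_1}\le\int_{t_0}^{t_1}\!\!\int_h^\infty(\eta\varphi_t+q\varphi_x)\,dxdt+\int_{t_0}^{t_1}V(p_+-\bar p)\varphi(h,t)\,dt .
\end{equation}
Since $|q|\lesssim\eta$, there is $L\ge K$ such that $W=0$ for $|x|>R+Lt$. The total energy
\[
E(t)=\int_\R\eta\,dx+\tfrac\mu2V^2
\]
is nonincreasing on $\T$. We extend it to a nonincreasing function on $[0,\infty)$.

On $\overline{\Omega_+}$ we introduce the Lipschitz potentials
\[
\Phi=-\int_x^\infty r\,dx',\qquad Z=\int_x^\infty s\,dx',\qquad\Psi=\Phi-Z=-2\int_x^\infty m\,dx'.
\]
They satisfy
\begin{equation}\label{eq:HJ}
(\partial_t+\partial_x)\Phi=-Q,\qquad(\partial_t-\partial_x)Z=Q .
\end{equation}
We write $\Phi[\xi,t]=\Phi(t+\xi,t)$. Let $Z_+(t)=Z(h(t),t)$, and let $Z_-(t)=-\int_{-\infty}^{h(t)}r\,dx$ be its mirror image. The conservation laws give $Z_\pm'=p_\pm-\bar p\mp V$ and $\int_\R r\,dx+\mu V=M_+$. With Newton's law and the definition of $h_\infty$, we obtain
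\begin{equation}\label{eq:ODE}
\mu V+2(h-h_\infty)=Z_--Z_+,\qquad\Phi(h(t),t)=-M_+-Z_-+\mu V .
\end{equation}
The first identity reduces the motion of the point mass to the behavior of $Z_\pm$.

\subsection{A maximum principle along characteristics}

\begin{lem}\label{lem:max}
Let $t_0<t_1$ belong to $\T$, and let $Y$ be Lipschitz on $\overline{\Omega_+}\cap\{t_0\le t\le t_1\}$.
\begin{enumerate}
\item[(i)] Let $k>-1/\theta$. Assume that $D_+Y\ge0$ a.e.\ on $\{w>k\}$, and that $Y(\cdot,t_0)\ge0$ a.e.\ on $\{w(\cdot,t_0)>k\}$. Assume also that for a.e.\ $t$, either $Y(h(t),t)\ge0$, or $V(t)+\ell(\rho)\le k$ for $\nu_t^+$-a.e.\ $\rho$. Then $Y(\cdot,t_1)\ge0$ a.e.\ on $\{w(\cdot,t_1)>k\}$.
\item[(ii)] Assume that $D_-Y\ge0$ a.e.\ on $\{z<0\}$, and that $Y(\cdot,t_0)\ge0$ a.e.\ on $\{z(\cdot,t_0)<0\}$. Then $Y(\cdot,t_1)\ge0$ a.e.\ on $\{z(\cdot,t_1)<0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
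Take $g(\zeta)=(\zeta-1/\theta-k)_+^n$ with $n\ge3$, and let $X=a(1-\sigma)/\theta$. Then
\[
\eta_g=\rho\int(w-k-X)_+^n\,d\omega,\qquad q_g-\lambda_+\eta_g=-\theta\rho\int X\,(w-k-X)_+^n\,d\omega .
\]
Thus $\eta_g>0$ exactly where $w>k$. We claim that $|q_g-\lambda_+\eta_g|\le\delta_n\eta_g$ on $\Sigma_K$, with $\delta_n\to0$. Fix $\delta>0$. The set $\{X\le\delta\}$ contributes at most $\theta\delta\eta_g$. Its complement contributes nothing unless $d=w-k>\delta$. In that case it contributes at most $C\rho(d-\delta)^n$, while
\[
\eta_g\ge\rho\,(d-\delta/2)^n\,\omega(\{X\le\delta/2\})\ge c_\delta\,\rho\,(d-\delta/2)^n .
\]
Since $d$ is bounded, the claim follows.

Now fix $\delta>0$ and choose $n$ with $\delta_n\|Y_x\|_\infty\le\delta$. Choose $L'$ with $|q_g|\le L'\eta_g$, and let $f(y)=\min\{1,\max\{-y,0\}\}$. We use the test function
\[
\varphi=f\big(Y+\delta(t-t_0)\big)\,e^{-|x|-L't},
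\]
which is admissible by a cutoff argument. Since $f'\le0$,
\[
\eta_g\varphi_t+q_g\varphi_x\le e^{-|x|-L't}f'\cdot\big(\eta_g(D_+Y+\delta)+(q_g-\lambda_+\eta_g)Y_x\big)\le0\quad\text{a.e.}
\]
The term at time $t_0$ vanishes. The boundary term also vanishes, since at a.e.\ time either $\varphi=0$ or $J_g=0$. Hence $\eta_g\varphi=0$ a.e.\ at time $t_1$. Letting $\delta\to0$ proves (i).

For (ii), use $g(\zeta)=(-\zeta-1/\theta)_+^n$ in the same way. This $g$ is nonincreasing and $\omega$ is even, so $J_g\le0$. No boundary hypothesis is therefore needed.
\end{proof}

We next collect the algebraic inequalities that we need. The derivatives in (a) and (b) are functions of the state $U$.

\begin{lem}\label{lem:alg}
There are $c,C,K_0>0$ and $k_0\in(0,1/\theta)$ such that the following hold at all states in $\Sigma_K$ with $z\ge0$.
\begin{enumerate}
\item[(a)] $D_+\Psi\ge c(z+w^2)$ and $D_+(\xi+K_0\Psi)\ge bw$.
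\item[(b)] $D_+(\Psi-k\xi)\ge-bk^2/2-Ck^3$ for $0\le k\le k_0$.
\item[(c)] If $w\le k$ and $-k_0\le k<0$, then $r\le k+Ck^2\le k/2$.
\item[(d)] $\sigma r-Q\le\sigma^2/(2b)+C|\sigma|^3+C|\sigma|s$ for $|\sigma|\le k_0$.
\item[(e)] $G\coloneqq mq-(\rho u^2+p-\bar p)\eta\ge c|W|^4-Cw_+|W|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H(\rho)=\rho a\ell-(p-\bar p)$. Then $H'=(1+\theta)a\ell$, so $H\asymp(\rho-1)^2$ and $H=b\ell^2+O(|\ell|^3)$. From $\Psi_x=2m$, $\Psi_t=-2(\rho u^2+p-\bar p)$ and $u=z+\ell$, we get
\begin{equation}\label{eq:DPsi}
D_+\Psi=2\rho az+2H(\rho),\qquad D_+\xi=bw+(1-b)z .
\end{equation}
As $z$ is bounded, the first expression is $\gtrsim z+(\rho-1)^2$. Since $w=z+2\ell$, this proves (a).

For (b), take $k_0$ small. If $c|w|\ge bk$, then (a) gives $D_+(\Psi-k\xi)\ge0$. Otherwise $|w|\le bk/c$ is small, and we have
\[
D_+\Psi\ge c'z+bw^2/2-C|w|^3
\]
with $c'>0$ independent of $k_0$. Indeed, for $z$ below a fixed small number this follows by expanding~\eqref{eq:DPsi} with $\ell=(w-z)/2$, and for larger $z$ it follows from (a). Now use $bw^2/2-bkw\ge-bk^2/2$.

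For (c), \eqref{eq:rs} gives $r\le k+(\rho-1)k-j(\rho)\le k+Ck^2$.

For (d), regard $Q$ as a convex function of $(r,s)$. By~\eqref{eq:taylor}, there is $r_\sigma=\sigma/b+O(\sigma^2)$ with $\partial_rQ(r_\sigma,0)=\sigma$. At this point, $\partial_sQ=O(\sigma)$ and $Q=\sigma^2/(2b)+O(|\sigma|^3)$. The graph of $Q$ lies above its tangent plane there, and $s\ge0$ by~\eqref{eq:rs}. This gives (d).

For (e), we compute $G=(p-\bar p)(\rho u^2/2-P)$. Since $u^2=\ell^2+wz$ and $(\ell^2/2-P/\rho)'=H/\rho^2$, we have
\[
G=G_0(\rho)+\tfrac12(p-\bar p)\rho wz,\qquad G_0(\rho)=(p-\bar p)\,\rho\int_1^\rho\frac{H(y)}{y^2}\,dy\asymp(\rho-1)^4 .
\]
If $w\le0$, then $\rho\le1$ and $|u|\le|\ell|$. So $G\ge G_0\gtrsim|W|^4$. If $w>0$, we use $\rho z=m-\rho\ell\lesssim|W|$. This gives $G\ge G_0-Cw|W|^2$ and $m^4=\rho^4(\ell^2+wz)^2\lesssim(\rho-1)^4+w|W|^2$.
\end{proof}

\subsection{Estimates at the point mass}

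\begin{lem}\label{lem:bdry}
We have $\int_T^\infty V^2\,dt\le CE(T)$ for all $T\ge0$, with $C=C(\gamma,\mu,K)$. In particular, $V(t)\to0$ and $h(t)=o(t)$.
\end{lem}

\begin{proof}
Consider the entropy
\[
\mathcal O=\eta_{\zeta^3/6}-\frac m{2\theta\gamma}=m\Big(\frac{u^2}6+\frac{a^2-1}{2\theta\gamma}\Big),
\]
which satisfies $|\mathcal O|\lesssim\eta$. Normalize its flux to vanish at $\bar U$. Its flux through the wall is then
\[
J(\rho,V)=\tfrac12pV^2+\psi(\rho)-\psi(1),\qquad\psi=\frac p{2\theta}\Big(\frac{a^2}{2\gamma-1}-\frac1\gamma\Big),\qquad\psi'=\frac{a^2(a^2-1)}{2\theta\gamma}.
\]
Hence $\psi(\rho)-\psi(1)\asymp(\rho-1)^2$, and $J\gtrsim V^2$ for $\rho\le K$ and $|V|\le K$.

For large $A$, the functions $A\zeta^2/2\mp\zeta^3/6$ are convex on the bounded range of $\zeta$ that matters, and $A\eta\ge|\mathcal O|$. Use $A\eta-\mathcal O$ in $\Omega_+$ and $A\eta+\mathcal O$ in $\Omega_-$. By Newton's law, the boundary fluxes of $\eta$ cancel against the kinetic energy of the point mass. We find
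\[
\frac d{dt}\Big(\int_h^\infty(A\eta-\mathcal O)\,dx+\int_{-\infty}^h(A\eta+\mathcal O)\,dx+\frac{A\mu}2V^2\Big)\le-\langle\nu_t^++\nu_t^-,J(\cdot,V)\rangle .
\]
The quantity in parentheses lies between $0$ and $2AE$. This gives the estimate. Since $V$ is Lipschitz, $V\to0$.
\end{proof}

\begin{lem}\label{lem:sign}
There is $T_0$ such that $z\ge0$ a.e.\ in $\Omega_+\cap\{t\ge T_0\}$. Moreover, for a.e.\ $t\ge T_0$ we have $\ell(\rho)\le V(t)$ for $\nu_t^+$-a.e.\ $\rho$. Consequently, for $t\ge T_0$,
\begin{equation}\label{eq:sign}
s\ge0,\qquad0\le Z\le Z_+,\qquad Z_+'\le CV^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $y=\int_{h(t)}^x\rho\,dx'\ge0$, so that $D_-y=-\rho a$. Put $c_\theta=\min\{1,1/\theta\}$ and $Y=C-x-y/\theta-c_\theta t$. Where $z<0$ we have $u<\ell$, and hence
\[
D_-Y>\frac{1-a}\theta+a+\frac{\rho a}\theta-c_\theta\ge0 .
\]
For $a\le1$, the last inequality holds because $(1-a)/\theta+a\ge c_\theta$. For $a\ge1$, it holds because $\rho a\ge a$. For large $C$, Lemma~\ref{lem:max}(ii) shows that $x\le C-c_\theta t$ a.e.\ on $\{z<0\}$. Since $h=o(t)$, this set is null in $\Omega_+$ for $t\ge T_0$.

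Enlarge $T_0$ so that $|V|\le c_\theta/2$ for $t\ge T_0$. For $g=(-\zeta-1/\theta)_+^3$, the pair $(\eta_g,q_g)$ now vanishes in $\Omega_+\cap\{t\ge T_0\}$. So~\eqref{eq:entropy} gives $\langle\nu_t^+,J_g\rangle\ge0$. But $J_g\le0$, with strict inequality whenever $\ell(\rho)>V$. This proves the second assertion.

As a function of $\ell$, the pressure is increasing and has derivative $1$ at $\ell=0$. Hence $p_+-\bar p\le V+CV^2$, which is the last inequality in~\eqref{eq:sign}. The others follow from~\eqref{eq:rs}.
\end{proof}

Let $F$ be a smooth nondecreasing function that goes from $0$ to $1$, with $F'$ compactly supported in $(1/2,2)$. For large $T\in\T$, the conservation law for $s$ gives
\begin{equation}\label{eq:Fid}
\int_{h(T)}^\infty F\Big(\frac{x+T}T\Big)s(x,T)\,dx=\frac1T\int_0^T\!\!\int_h^\infty F'\Big(\frac{x+t}T\Big)Q\,dxdt+\int_0^TF\Big(\frac{h+t}T\Big)Z_+'\,dt .
\end{equation}
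By finite propagation speed, the double integral involves only $t\ge cT$, for some $c\in(0,1/4]$. The last integral involves only $t\ge T/4$. There are two cases.
\begin{itemize}
\item If $\operatorname{supp}F'\subset(1/2,1)$, the left-hand side equals $Z_+(T)$, and the last term is at most $C\int_{T/4}^\infty V^2$.
\item If $\operatorname{supp}F'\subset(1,2)$, the left-hand side is at most $Z_+(T)$, and the last term vanishes.
\end{itemize}

\begin{lem}\label{lem:ZV}
There are $c_0\in(0,1)$ and $T_1\ge T_0$ such that, with $\eps(t)=E(c_0t)+1/t$,
\begin{equation}\label{eq:ZV}
Z_\pm(t)+|V(t)|+\int_t^\infty\big(|V|+|Z_\pm'|\big)\,d\tau\lesssim\eps(t)\qquad(t\ge T_1).
\end{equation}
\end{lem}

\begin{proof}
The first case of~\eqref{eq:Fid} and Lemma~\ref{lem:bdry} give $Z_\pm(T)\lesssim E(cT)$. Since $Z_\pm\ge0$ and $Z_\pm'\le CV^2$, it follows that
\[
\int_T^\infty|Z_\pm'|\,d\tau\le Z_\pm(T)+2C\int_T^\infty V^2\,d\tau\lesssim E(cT).
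\]
By~\eqref{eq:ODE}, $\mu V'+2V=Z_-'-Z_+'$. Solving this equation from time $t/2$ gives $|V(t)|\lesssim e^{-t/\mu}+E(ct/2)$. It also gives $2\int_t^\infty|V|\le\mu|V(t)|+\int_t^\infty|Z_-'-Z_+'|$. Take $c_0=c/2$.
\end{proof}

In particular, $h$ is bounded. We may assume that $T_1\in\T$ and that $h(t)\le t$ for $t\ge T_1$.

\subsection{Pointwise estimates of the potentials}
From now on $t\ge T_1$, and we write $M=M_+$. By~\eqref{eq:ODE}, \eqref{eq:sign} and~\eqref{eq:ZV},
\begin{equation}\label{eq:bv}
0\le\Phi-\Psi\lesssim\eps(t),\qquad|\Phi(h(t),t)+M|\lesssim\eps(t).
\end{equation}
Since $|V|\le1/2$, the lines $\xi=\text{const}$ enter $\Omega_+$ through the point mass and then stay in $\Omega_+$. By~\eqref{eq:HJ}, $\Phi$ is nonincreasing along them. Hence, for a suitable constant $C$,
\begin{equation}\label{eq:upper}
\Phi\le C,\qquad\Phi\le0\ \text{ for }\xi\ge C,\qquad\Phi\le-M+C\eps(|\xi|/2)\ \text{ for }\xi\le-C .
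\end{equation}
For the same reason, $\beta(t)\coloneqq-\min_{x\ge h(t)}\Phi(x,t)\ge0$ is nondecreasing. The next two lemmas give lower bounds.

\begin{lem}\label{lem:front}
Let $T\in\T$, $T_1\le T\le t$ and $0\le k\le k_0$. With $\xi_T=R+LT$,
\begin{equation}\label{eq:front}
\Phi[\xi,t]\ge\min\big\{0,\ -\beta(T)-C\eps(T)+k(\xi-\xi_T)-(bk^2/2+Ck^3)t\big\}.
\end{equation}
Consequently, $\Phi$ and $\Psi$ are bounded, $\beta\coloneqq\lim_{t\to\infty}\beta(t)$ is finite, and $W=0$ for $\xi\ge C\sqrt t$ when $t$ is large.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:max}(i) at the level $0$, on the time interval $T\le\tau\le t$, to
\[
Y=\Psi-k(\xi-\xi_T)+(bk^2/2+Ck^3)(\tau-T)+\beta(T)+C\eps(T).
\]
By Lemma~\ref{lem:alg}(b), $D_+Y\ge0$. At time $T$, the set $\{w>0\}$ lies in $\{\xi\le\xi_T\}$, so $Y\ge0$ on it by~\eqref{eq:bv}. At the point mass $\xi\le0$, and~\eqref{eq:bv} gives both $\Psi\ge-M-C\eps(T)$ and $\beta(T)\ge M-C\eps(T)$. So $Y\ge0$ there if the constant is large.

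Denote the second entry of the minimum in~\eqref{eq:front} by $B(\xi)$. It is nondecreasing. For $t\in\T$, we have shown that $\Phi\ge\Psi\ge B$ a.e.\ on $\{w(\cdot,t)>0\}$. Suppose that $\Phi[\xi_0,t]<B_0\coloneqq\min\{0,B(\xi_0)\}$. Since $\Phi$ vanishes far to the right, there is a first $\xi_1>\xi_0$ at which $\Phi=B_0$. On $(\xi_0,\xi_1)$ we have $\Phi<B$, so $w\le0$ a.e. Then $\Phi_x=r\le0$ there by~\eqref{eq:rs}, a contradiction. This proves~\eqref{eq:front} for $t\in\T$, and by continuity for all $t$.

Take $T=T_1$. With $k=0$ we get $\Phi\ge-C$. With $k=t^{-1/2}$ we get $\Phi\ge0$ for $\xi\ge C\sqrt t$. By~\eqref{eq:upper}, $\Phi$ vanishes in that region, and hence so does $Q$.
\end{proof}

\begin{lem}\label{lem:rear}
There is $K_1$ such that, for all large $T\in\T$, all $t\ge T$ and all $\xi\le-3T$,
\begin{equation}\label{eq:rear}
\Phi[\xi,t]\ge\min\Big\{-M-K_1\eps(T),\ -\beta+\frac{(\xi+3T)^2}{2bt}-Ct^{-1/2}\Big\}.
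\end{equation}
Consequently, there is $K_2$ such that, for large $t$,
\begin{equation}\label{eq:tail}
|\Phi[\xi,t]+M|\lesssim\eps(|\xi|/7)\qquad\text{for }h(t)-t\le\xi\le-K_2\sqrt t .
\end{equation}
\end{lem}

\begin{proof}
We may assume $t\in\T$. Let $-k_0\le k<0$, and on the time interval $T\le\tau\le t$ define
\[
Y_1=\xi+K_0\Psi-bk(\tau-T)+2T,\qquad Y_2=\Psi+M+K_1\eps(T),\qquad Y=\max\{Y_1,Y_2\}.
\]
By Lemma~\ref{lem:alg}(a), $D_+Y\ge0$ a.e.\ on $\{w>k\}$. At the point mass, $Y_2\ge0$ by~\eqref{eq:bv} if $K_1$ is large. At time $T$, we have $Y_1\ge0$ if $T$ is large, because $h$ and $\Psi$ are bounded. So Lemma~\ref{lem:max}(i) gives $Y\ge0$ a.e.\ on $\{w(\cdot,t)>k\}$.

Let $S$ be the set of $\xi<-3T$ at which $\Phi[\xi,t]<-M-K_1\eps(T)$. On $S$ we have $Y_2<0$. So at almost every point of $S$ where $w>k$, we have $Y_1\ge0$ and therefore $\xi\ge bkt-3T$. Letting $k$ range over a countable dense set, we obtain
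\[
w\le k(\xi)\coloneqq\max\Big\{-k_0,\frac{\xi+3T}{bt}\Big\}\quad\text{a.e.\ on }S.
\]
By Lemma~\ref{lem:alg}(c), $\Phi_x\le k(\xi)+Ck(\xi)^2\le k(\xi)/2<0$ a.e.\ on $S$. Thus $\xi_0\in S$ implies $[\xi_0,-3T)\subset S$. Since $\Phi$ is bounded, integration of $\Phi_x\le k(\xi)/2$ gives $|\xi_0+3T|\lesssim\sqrt t$. A second integration then gives
\[
-\beta\le\Phi[-3T,t]\le\Phi[\xi_0,t]-\frac{(\xi_0+3T)^2}{2bt}+Ct^{-1/2}.
\]
This proves~\eqref{eq:rear}.

For~\eqref{eq:tail}, choose $T\in\T\cap[|\xi|/7,|\xi|/6]$. If $K_2$ is large, the second entry of the minimum exceeds $-M$. The matching upper bound is in~\eqref{eq:upper}.
\end{proof}

\subsection{Decay of the energy}
Estimate~\eqref{eq:tail} is too weak when $|\xi|$ is comparable to $t$. In that region we use the fact that the amplitude of the solution is small on average.

\begin{lem}\label{lem:outer}
Fix $\delta\in(0,1/8]$. As $T\to\infty$,
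\begin{align}
\int_{\delta T/2}^T\int_h^\infty(s^2+|W|^3)\,dxdt&=o(T)\,\eps(\delta T/2),\label{eq:small}\\
\sup_{t\in\T,\ t\le T}\ \int_{x>h(t),\ \xi<-2\delta T}\eta\,dx&=o(1)\,\eps(\delta T/2).\label{eq:outer}
\end{align}
\end{lem}

\begin{proof}
We first show that the essential supremum of $w_+$ over $\Omega_+\cap\{t\ge T\}$ tends to $0$ as $T\to\infty$. Given $k>0$, choose $t_0\in\T$, $t_0\ge T_1$, such that $2V\le k$ for $t\ge t_0$. By Lemma~\ref{lem:sign}, the second boundary alternative in Lemma~\ref{lem:max}(i) holds. By Lemma~\ref{lem:alg}(a), we may take $Y=\Psi+\|\Psi\|_\infty-ck^2(t-t_0)$. This function is negative everywhere for large $t$, so then $w\le k$.

Write $\eps_*=\eps(\delta T/2)$. Below, space-time integrals are over the region in~\eqref{eq:small}. By~\eqref{eq:ZV} and $V\to0$,
\begin{equation}\label{eq:work}
\int_{\delta T/2}^\infty|V(p_+-\bar p)|\,dt=\int_{\delta T/2}^\infty|V|\,|Z_+'+V|\,dt=o(1)\,\eps_* .
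\end{equation}
Use $\varphi=\|\Psi\|_\infty-\Psi$ in~\eqref{eq:energy}. Since $\eta\varphi_t+q\varphi_x=-2G$, we get $\iint G\lesssim\eps_*$. We also have $\iint|W|^2\lesssim T\eps_*$. Lemma~\ref{lem:alg}(e) and the first paragraph now give $\iint|W|^4=o(T)\eps_*$. Finally, $s\ge0$ and $\iint s\lesssim T\eps_*$ by~\eqref{eq:ZV}. So~\eqref{eq:small} follows from
\[
\iint|W|^3\le\Big(\iint|W|^2\Big)^{1/2}\Big(\iint|W|^4\Big)^{1/2},\qquad\iint s^2\le\Big(\iint s\Big)^{2/3}\Big(\iint s^4\Big)^{1/3}.
\]

For~\eqref{eq:outer}, use $\varphi=f(\xi)$ in~\eqref{eq:energy}, where $f=1$ for $\xi\le-2\delta T$, $f=0$ for $\xi\ge-\delta T$, and $f$ is linear in between. For large $T$, this function vanishes on $\overline{\Omega_+}\cap\{t\le\delta T/2\}$. By~\eqref{eq:taylor},
\[
\eta\varphi_t+q\varphi_x=f'(q-\eta)\lesssim(\delta T)^{-1}(s^2+|W|^3).
\]
We conclude by~\eqref{eq:small} and~\eqref{eq:work}.
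\end{proof}

\begin{prop}\label{prop:decay}
We have $E(t)\lesssim t^{-1/2}$, and hence $\eps(t)\lesssim t^{-1/2}$, for $t\ge1$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1/8]$. For large $T$, the lines $\xi=\text{const}\ge-2\delta T$ lie in $\Omega_+$ when $t\ge T/2$. By~\eqref{eq:HJ}, Lemma~\ref{lem:front} and~\eqref{eq:tail},
\[
\int_{T/2}^T\int_{\xi\ge-2\delta T}Q\,dxdt=\int_{-2\delta T}^\infty\big(\Phi[\xi,T/2]-\Phi[\xi,T]\big)\,d\xi\le C\sqrt T+C\int_{K_2\sqrt T}^{2\delta T}\eps(y/7)\,dy,
\]
with $C$ independent of $\delta$. The rest of $\Omega_+$ is covered by~\eqref{eq:outer}. We add the mirror estimates and use $Q\asymp\eta$, Lemma~\ref{lem:bdry} and the monotonicity of $E$. This gives
\[
TE(T)\le C\sqrt T+C\int_{K_2\sqrt T}^{2\delta T}\eps(y/7)\,dy+o(T)\,\eps(\delta T/2).
\]
Let $\mathcal A(T)=1+\sup_{t\le T}\sqrt t\,E(t)$. Then $\eps(t)\le C\mathcal A(T)t^{-1/2}$ for $1\le t\le T$, and so
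\[
\sqrt T\,E(T)\le C+\big(C\sqrt\delta+o(1)\big)\mathcal A(T).
\]
Choose $\delta$ with $C\sqrt\delta\le1/4$. Then $\mathcal A(T)\le C'+\mathcal A(T)/2$ for all $T$, so $\mathcal A$ is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The number $\beta$ of Lemma~\ref{lem:front} is $\beta_+$. By~\eqref{eq:bv} and Proposition~\ref{prop:decay}, $\beta\ge M$. So $\alpha_+,\beta_+\ge0$. The potential $\Phi_N=-\int_x^\infty N_+\,dx'$ is
\[
\Phi_N[\xi,t]=\begin{cases}\min\{0,\,-\beta+\xi^2/(2bt)\},&\xi\ge0,\\\min\{-M,\,-\beta+\xi^2/(2bt)\},&\xi\le0.\end{cases}
\]

\begin{lem}\label{lem:N}
We have $\sup_{x\ge h(t)}|\Phi-\Phi_N|(x,t)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Take $K_3\ge K_2$ large. For $\xi\ge K_3\sqrt t$ both potentials vanish. For $\xi\le-K_3\sqrt t$ the claim follows from~\eqref{eq:tail}. So let $|\xi|\le K_3\sqrt t$. Fix a large $T\in\T$. Below, $o(1)$ refers to $t\to\infty$ and is uniform in $\xi$.

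For the lower bound, use~\eqref{eq:front} with $k=\xi/(bt)$ if $\xi\ge0$, use $\Phi\ge-\beta$ if $-3T\le\xi\le0$, and use~\eqref{eq:rear} if $\xi\le-3T$. In each case,
\[
\Phi\ge\Phi_N-C\eps(T)-o(1).
\]

For the upper bound, let $\xi^*$ be a minimum point of $\Phi[\cdot,T]$, and put $\sigma=(\xi-\xi^*)/(t-T)=O(t^{-1/2})$. The segment from $(\xi^*,T)$ to $(\xi,t)$ lies in $\overline{\Omega_+}$. Let $\vartheta=K_4|\sigma|$ with $K_4$ a large constant. By~\eqref{eq:HJ}, and by Lemma~\ref{lem:alg}(d) with $\sigma/(1-\vartheta)$ in place of $\sigma$,
\[
\big(\partial_t+(1+\sigma)\partial_x\big)(\Phi+\vartheta Z)=\sigma r-(1-\vartheta)Q-\vartheta(2+\sigma)s\le\frac{\sigma^2}{2b}+C|\sigma|^3\quad\text{a.e.}
\]
Since the potentials are Lipschitz, we may integrate along the segment. This gives
\[
\Phi[\xi,t]\le-\beta(T)+\frac{\xi^2}{2bt}+o(1).
\]
For $|\xi|\ge t^{1/4}$ we combine this with~\eqref{eq:upper}. For $|\xi|\le t^{1/4}$ we use $\Phi_N\ge-\beta$. In both cases $\Phi\le\Phi_N+\beta-\beta(T)+o(1)$. Letting $T\to\infty$ finishes the proof.
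\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first find the asymptotic distribution of $Q$. Fix $0<a_1<a_2$ and a large constant $K_5$. By~\eqref{eq:HJ} and Lemma~\ref{lem:N},
\begin{align*}
\int_{a_1T}^{a_2T}\!\!\int_{|\xi|\le K_5\sqrt T}Q\,dxdt&=\int_{|\xi|\le K_5\sqrt T}\big(\Phi_N[\xi,a_1T]-\Phi_N[\xi,a_2T]\big)\,d\xi+o(\sqrt T)\\
&=\tfrac23\sqrt{2b}\,\Lambda_+(\sqrt{a_2}-\sqrt{a_1})\sqrt T+o(\sqrt T).
\end{align*}
For $\xi>K_5\sqrt T$ we have $Q=0$. The part of $\Omega_+$ with $\xi<-K_5\sqrt T$ contributes at most $C\sqrt{\delta T}+o(\sqrt T)$ for every small $\delta>0$. This follows from~\eqref{eq:tail} and~\eqref{eq:outer} as in the proof of Proposition~\ref{prop:decay}, now with $\eps(t)\lesssim t^{-1/2}$. That part is therefore $o(\sqrt T)$. It follows that, for $\chi\in C_c(\R\times(0,\infty))$,
\begin{equation}\label{eq:measure}
T^{-1/2}\iint_{\Omega_+}\chi\Big(\frac xT,\frac tT\Big)Q\,dxdt\longrightarrow\frac{\sqrt{2b}}3\,\Lambda_+\int_0^\infty\chi(\tau,\tau)\,\tau^{-1/2}\,d\tau .
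\end{equation}

We now return to~\eqref{eq:Fid}. By~\eqref{eq:measure}, the first term on its right-hand side, multiplied by $\sqrt T$, converges to
\[
\frac{\sqrt{2b}}3\,\Lambda_+\int_0^1F'(2\tau)\,\tau^{-1/2}\,d\tau .
\]
As the support of $F'$ shrinks to the point $1$, this number tends to $\sqrt b\,\Lambda_+/3$. By~\eqref{eq:ZV}, $\int_{T/4}^\infty V^2\lesssim1/T$. The two cases of~\eqref{eq:Fid} thus bound $Z_+$ from above and from below. Together with the mirror statement, we obtain
\begin{equation}\label{eq:Zasy}
Z_\pm(t)=\frac{\sqrt b}3\,\Lambda_\pm t^{-1/2}+o(t^{-1/2}).
\end{equation}

The first identity in~\eqref{eq:ODE} is a linear equation for $h$. Its solution is
\begin{equation}\label{eq:hsol}
h(t)=h_\infty(1-e^{-2t/\mu})+\frac1\mu\int_0^te^{-2(t-\tau)/\mu}(Z_--Z_+)(\tau)\,d\tau .
\end{equation}
Since $\sqrt b=\sqrt{\gamma+1}/2$, inserting~\eqref{eq:Zasy} gives~\eqref{eq:law}. Then~\eqref{eq:ODE} gives $V=o(t^{-1/2})$. The bound on $\int_t^\infty|V|$ follows from~\eqref{eq:ZV} and Proposition~\ref{prop:decay}. This proves (i).

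Part (ii) follows from~\eqref{eq:Zasy} and
\[
\int_t^\infty(p_\pm-\bar p)\,d\tau=-Z_\pm\pm(h_\infty-h)=-\tfrac12(Z_++Z_-)\pm\tfrac\mu2V .
\]

For (iii), note that $|Q-2b\eta|\lesssim|W||s|+|W|^3$ by~\eqref{eq:taylor}. By~\eqref{eq:small}, the integral of this quantity over $\Omega_+\cap\{a_1T<t<a_2T\}$ is $o(\sqrt T)$. So~\eqref{eq:measure}, its mirror image and the monotonicity of $E$ give
\[
E(t)=\frac{\Lambda_++\Lambda_-}{3\sqrt{2b}}\,t^{-1/2}+o(t^{-1/2})=\int_\R\eta(\tilde U)\,dx+o(t^{-1/2}).
\]
For large $t$, the state $\tilde U$ is uniformly close to $\bar U$. By the convexity of $\eta$,
\[
c\|U-\tilde U\|_{L^2}^2\le\int_\R\big(\eta(U)-\eta(\tilde U)\big)\,dx-\int_\R\nabla\eta(\tilde U)\cdot(U-\tilde U)\,dx .
\]
The first integral is at most $o(t^{-1/2})$. Up to $O(1/t)$, the second is $\frac12\int N_+(r-N_+)\,dx$ plus its mirror image. We integrate by parts. Since $N_+$ has total variation $O(t^{-1/2})$, Lemma~\ref{lem:N} shows that this is $o(t^{-1/2})$. This proves (iii).

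It remains to prove the last assertion. Suppose that $\alpha_+=0$. Then $\Phi\ge-\beta=-M_+$ for $t\ge T_1$, so~\eqref{eq:ODE} gives $\mu V\ge Z_-\ge0$. Since $V=o(t^{-1/2})$, \eqref{eq:Zasy} forces $\Lambda_-=0$, and hence $\alpha_-=0$. The mirror argument gives $-\mu V\ge Z_+\ge0$. So $V=Z_\pm=0$ for large $t$. By~\eqref{eq:rs} and Lemma~\ref{lem:sign}, this implies $U=\bar U$. The case $\alpha_-=0$ is symmetric.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:V} and~\ref{cor:launch}}

\begin{proof}[Proof of Corollary~\ref{cor:V}]
By Theorem~\ref{thm:main}(i), the functions $\tau\mapsto T^{3/2}V(T\tau)$ are bounded in $L^1_{\rm loc}(0,\infty)$. Their primitives $\sqrt T\,(h(T\tau)-h_\infty)$ converge locally uniformly to $-2\kappa\tau^{-1/2}$. This gives the limit formula. The bound on the exceptional set is Chebyshev's inequality. The remaining assertions follow from~\eqref{eq:law} and $|h(t)-h_\infty|\le\int_t^\infty|V|$.
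\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:launch}]
By reflection, we may assume $V_0<0$. Here constants depend only on $\gamma$, $\mu$ and $K$. We have $|V|\le|V_0|$, because $E(0)=\mu V_0^2/2$. Lemma~\ref{lem:max}(ii) with $Y=-1$ shows that $z\ge0$ in all of $\Omega_+$. So, for small $\delta_0$, Lemma~\ref{lem:sign} and its mirror image hold with $T_0=0$. Since $Z_\pm(0)=0$, \eqref{eq:sign} and Lemma~\ref{lem:bdry} give
\[
0\le Z_\pm(t)\le CV_0^2\min\{t,1\}.
\]
Since $h_\infty=\mu V_0/2$, formula~\eqref{eq:hsol} then shows that, for small $\delta_0$,
\[
\Psi(h(t),t)=-2\big(Z_+(t)+h(t)\big)\ge\big(c|V_0|-CV_0^2\big)\min\{t,1\}\ge0 .
\]
Lemma~\ref{lem:max}(i) with $k=0$, $t_0=0$ and $Y=\Psi$ gives $\Phi\ge\Psi\ge0$ a.e.\ on $\{w>0\}$. As in the proof of Lemma~\ref{lem:front}, it follows that $\Phi\ge0$ everywhere. Hence $\beta_+=0$ and $\alpha_+=-M_+=\mu|V_0|>0$. In particular, the system is never at rest, so $\alpha_->0$ by Theorem~\ref{thm:main}. Finally, $\beta_-=\alpha_-+M_->\mu|V_0|$. Therefore $\Lambda_->\Lambda_+$, that is, $\kappa<0$.
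\end{proof}

\appendix
\section{Existence of entropy solutions}\label{app}
We prove Proposition~\ref{prop:exist} by the Godunov scheme, following the standard method of~\cite{DCL89}; see~\cite{Takeno95} for an earlier existence theorem for the free piston. We include the argument because we need all $\gamma>1$ and the boundary condition in the form~\eqref{eq:entropy}.

We use the following compactness theorem, which is due to~\cite{LPT94} for $\gamma\ge3$ and to~\cite{LPS96} for $1<\gamma<3$. \emph{If a sequence takes values in $\Sigma_K$, and if $\partial_t\eta_g+\partial_xq_g$ is precompact in $H^{-1}_{\rm loc}$ along the sequence for every $g\in C^2(\R)$, then a subsequence of $(\rho,m)$ converges almost everywhere.}

\subsubsection*{The scheme}
Let $\hat w=u+a/\theta$ and $\hat z=u-a/\theta$. Choose $A$ such that $|V_0|\le A$ and $-A\le\hat z\le\hat w\le A$ initially. The sets
\[
S_+=\{\hat z\ge-A,\ \hat w\le3A\}\cup\{\rho=0\},\qquad S_-=\{\hat z\ge-3A,\ \hat w\le A\}\cup\{\rho=0\}
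\]
are compact and convex in $(\rho,m)$, and they are invariant for the Riemann problem. Fix a ratio $\Delta x/\Delta t$ larger than twice the sum of $A$ and all characteristic speeds in $S_\pm$.

At time $t_n=n\Delta t$, replace $U$ by its averages over the cells $h(t_n)+(i\Delta x,(i+1)\Delta x)$, $i\in\mathbb Z$. For $t_n\le t<t_{n+1}$, move the point mass with velocity $V^n$, where $V^0=V_0$, and solve the Riemann problems at the interfaces exactly. At each face of the point mass, solve the Riemann problem between the adjacent state $(\rho,u)$ and its mirror image $(\rho,2V^n-u)$, and keep the relevant half. The resulting state at the face has some density $\rho_\pm^n$, and it has velocity $V^n$ unless it is a vacuum. Set
\[
V^{n+1}=V^n+\frac{\Delta t}\mu\big(p(\rho_-^n)-p(\rho_+^n)\big).
\]

\subsubsection*{Uniform bounds}
We show by induction that $|V^n|\le A$ and that the approximate solution takes values in $S_\pm$ on the two sides. The wave at the right face is a single right-going wave. If it is a rarefaction, then $\hat z$ is constant and $\hat w$ does not exceed its value in the adjacent cell. If it is a shock, the Rankine--Hugoniot relations and the Cauchy--Schwarz inequality give
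\[
V^n-u=\Big(\big(p(\rho_+^n)-p(\rho)\big)\big(1/\rho-1/\rho_+^n\big)\Big)^{1/2}\ge\int_\rho^{\rho_+^n}y^{\theta-1}\,dy .
\]
So $\hat z$ is not smaller behind the shock than ahead of it. Hence $\hat z\ge-A$ and $\hat w=2V^n-\hat z\le3A$ there.

In all cases $(\rho_+^n)^\theta\le\theta(V^n+A)$, so $p(\rho_+^n)\le C(A+V^n)$. By symmetry, $p(\rho_-^n)\le C(A-V^n)$. Thus $|V^{n+1}|\le A$ if $C\Delta t\le\mu$.

\subsubsection*{Passage to the limit}
The approximate solution satisfies the entropy balance with boundary flux $J_g(\rho^n_\pm,V^n)$, apart from the entropy lost at shocks and in the averaging steps. For convex $g$, the loss at each shock and the total loss in each cell are nonnegative. For the energy, their sum is bounded on bounded time intervals, uniformly in $\Delta x$. For general $g$, they are dominated by those of the energy, because $C\zeta^2\pm g$ is convex on the relevant range.

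Let $d=\max\{2,\gamma\}$. The convexity of the energy gives
\[
\sum_n\int|U(t_n-)-U(t_n+)|^d\,dx\le C
\]
on bounded time intervals. The function $\eta_g$ is Lipschitz on $S_\pm$. So, by H\"older's inequality, replacing a test function $\varphi\in C^\alpha_c$ by a constant in each cell changes the averaging term by $O(\Delta x^{\alpha-1+1/d})\|\varphi\|_{C^\alpha}$. This tends to zero for $\alpha<1$ close to $1$.

Hence $\partial_t\eta_g+\partial_xq_g$ is the sum of locally bounded measures and a term that tends to zero in $W^{-1,d'}_{\rm loc}$ for some $d'>1$. It is also bounded in $W^{-1,\infty}$. By Murat's lemma~\cite{Murat81}, it is precompact in $H^{-1}_{\rm loc}$.

Along a subsequence, $U$ therefore converges almost everywhere. The approximate positions and velocities converge locally uniformly, and the boundary densities generate Young measures $\nu_t^\pm$. The entropy balance and the recursion for $V^n$ pass to the limit and give Definition~\ref{def:sol}.\qed

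\end{document}
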